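\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{tha}{Theorem A}
\newtheorem*{thb}{Theorem B}
\newtheorem*{thc}{Theorem C}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Compact group extensions of rotations]
{Non-ergodic compact group extensions\\ of badly approximable rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Skew products, step cocycles, uniform distribution in compact
groups, renormalization, non-abelian cohomological equation}
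\subjclass{37A20, 37E10, 11K06}

\maketitle
\tableofcontents

\section{Introduction}

We prove that Veech's theorem on finite group extensions of badly
approximable rotations fails for \emph{every} compact connected semisimple
Lie group. Given any rotation of bounded type and any partition of the
circle into at least two intervals with rational endpoints, we construct a
step cocycle whose values generate a dense subgroup, but whose products
along all orbits remain in a prescribed neighbourhood of a maximal torus.
The skew product is therefore neither ergodic nor topologically transitive.

The problem comes from the theory of uniform distribution. Veech \cite{V71}
showed that there are universal rules for multiplying topological generators
of a compact group so that the partial products are uniformly distributed.
In \cite{V75} he proved that for \emph{finite} groups the coding of a
rotation gives such a rule: if the rotation number has bounded partial
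quotients, and a step function with rational discontinuities takes values
which generate the group, then the skew product is uniquely ergodic. Without
the arithmetic hypotheses this fails already for the group of order two
\cite{V69}, \cite{Ch11}.

The question whether finite groups can be replaced by compact groups goes
back to this work (see \cite{V79} for an account of the subject). If the
group maps onto a circle there is a trivial obstruction, as the constant
cocycle $e^{2\pi i\alpha}$ shows. For connected Lie groups the question is
thus about the semisimple case. The results known to us in this case are
positive and concern \emph{typical} values of the cocycle. Scheglov
\cite{Sc19} proved weak mixing for typical extensions of typical interval
exchanges which are not rotations. Pilatowsky-Cameo, Dag, Ho and Choi
\cite{PDHC23} studied the equidistribution of Fibonacci products of almost
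every pair of unitary matrices. To our knowledge it was not known, for any
such group, whether density of the generated subgroup suffices under Veech's
hypotheses. We show that it never does.

\smallskip
Throughout the paper $G$ is a non-trivial compact connected semisimple Lie
group, $T\subset G$ is a maximal torus and $\T=\R/\Z$. The number $\alpha$
is of \emph{bounded type}, that is,
$\inf_{l\geq1}l\operatorname{dist}(l\alpha,\Z)>0$. A function $f:\T\to G$
defines the skew product
\begin{equation}\label{eq:skew}
(x,g)\mapsto(x+\alpha,\,gf(x))\,,\qquad (x,g)\in\T\times G\,,
\end{equation}
and the products
$$
f^{(n)}(x):=f(x)f(x+\alpha)\cdots f(x+(n-1)\alpha)\,.
$$
For $\beta\in(0,1)$ and $A,B\in G$, let $f_{A,B}$ be equal to $B$ on
$[0,\beta)$ and to $A$ on $[\beta,1)$. In \S\ref{ss:proofs} we prove the
following results.

\begin{tha}
Let $\alpha$ be of bounded type, let $\beta\in(0,1)$ be rational and let $U$
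be a neighbourhood of $T$ in $G$. There exist uncountably many pairwise
non-conjugate pairs $(A,B)\in G^2$ such that $A$ and $B$ generate a dense
subgroup of $G$ and
$$
f_{A,B}^{(n)}(x)\in U\qquad\text{for all $x\in\T$ and all $n\geq1$}\,.
$$
\end{tha}

Let $\mathcal X\subset\{0,1\}^\Z$ be the closure of the set of itineraries
of the rotation with respect to $[0,\beta)$ and $[\beta,1)$. The shift
$\varsigma$ on $\mathcal X$ is minimal, and $f_{A,B}$ can be regarded as a
function on $\mathcal X$ which depends on one coordinate.

\begin{thb}
The pairs in Theorem A can be chosen so that there is a continuous map
$h:\mathcal X\to G$ with
$$
h(x)\,f_{A,B}(x)\,h(\varsigma x)^{-1}\in T
\qquad\text{for all }x\in\mathcal X\,.
$$
\end{thb}

\begin{thc}
Let $\alpha$ be of bounded type. For any partition of $\T$ into finitely
many, and at least two, intervals $[x_j,x_{j+1})$ with rational endpoints,
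there is a function $f:\T\to G$, constant on each interval, whose values
generate a dense subgroup and such that the following holds. The map
\eqref{eq:skew} is not ergodic for the Haar measure, and for no $x\in\T$ is
the sequence $(f^{(n)}(x))_{n\geq1}$ dense in $G$.
\end{thc}

We do not treat rotation numbers of unbounded type. Nor do we decide whether
a minimal extension satisfying Veech's hypotheses must be uniquely ergodic.

\smallskip
The proof is by renormalization. A step cocycle is a flat connection on a
punctured torus, and linear maps of the torus act on such connections. This
is a non-abelian version of the Kontsevich--Zorich cocycle, of the kind
studied in \cite{FG18}, \cite{FGLM26}. For real cocycles over interval
exchanges, exponential decay under renormalization gives bounded ergodic
sums, and the Gottschalk--Hedlund argument \cite{GH55} then solves the
cohomological equation \cite{MMY05}, \cite{F21}. We use a non-linear form of
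this argument in \S\ref{ss:section} and \S\ref{ss:proofs}, where the
quantity that decays is the distance from the $T$-valued connections.

The main difficulty is to produce the decay. If the jump $BA^{-1}$ has small
size $\nu$, renormalization is a perturbation of a hyperbolic linear map on
the abelian part of the connection. The transverse part moves only at speed
$\nu$, and it has no apparent stable direction. We show that a close passage
of the abelian part by a \emph{resonance} shears the transverse part (see
Proposition~\ref{prop:asymp}). The sign of the shear depends on the side on
which the resonance is passed, and its axis depends on the residue class of
the resonance. These choices suffice to contract any given transverse vector
(see Proposition~\ref{prop:control}), and the expansion of the abelian part
allows us to make them again at every scale (see
Proposition~\ref{prop:decay}). The use of hyperbolic directions to steer a
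central one is in the spirit of the blenders of Bonatti and D\'iaz
\cite{BD96}. For the role of resonances in the theory of smooth cocycles
close to constants, see Eliasson \cite{El02}.

\section{Renormalization of flat connections}

We write $\fg=\ft\oplus\fm$ and $\fm=\bigoplus_\gamma\fm_\gamma$, where
$\gamma$ runs over the positive roots. Each $\fm_\gamma$ is identified with
$\C$ so that $[t,\xi]=i\gamma(t)\xi$ for $t\in\ft$ and $\xi\in\fm_\gamma$.
We fix an invariant euclidean norm on $\fg$ such that $|\gamma(t)|\leq|t|$,
and a regular element $H\in\ft$. The stabilizer of $H$ in $G$ is $T$.

Let $\theta$ be a Chevalley involution, that is, an automorphism of $G$ of
order two which inverts every element of $T$. It acts on each $\fm_\gamma$
as an antilinear involution. We choose the identifications so that
$\theta\xi=-\bar\xi$.

\subsection{Symmetric representations}

Write $\beta=p/m$ with $0<p<m$, and set
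$$
\Lambda:=m\Z\times\Z\,,\qquad
\Lambda^*:=\tfrac{2\pi}{m}\Z\times2\pi\Z\,,\qquad M:=\R^2/\Lambda\,.
$$
Covectors, such as the elements of $\Lambda^*$, are written as rows. Let
$e_1,e_2$ be the standard basis of $\R^2$ and let $o:=(e_1+e_2)/2$. The
torus $M$ is tiled by $m$ unit squares, with set of \emph{corners}
$W:=\Z^2/\Lambda$ and set of \emph{centres} $V:=W+o$. The corners $(0,0)$
and $(p,0)$ will be denoted by $0$ and $p$. They are exchanged by the
involution $\iota(x):=(p,0)-x$.

An \emph{edge} is a unit segment from a centre in the direction $e_1$ or
$e_2$. The fundamental groupoid of $M\setminus W$ with base points $V$ is
free on the $2m$ edges. A \emph{representation} $\rho$ is a homomorphism
from this groupoid to $G$, with paths composed from left to right. A map
$h:V\to G$ acts on representations by
$$
(h\cdot\rho)(c):=h(v)\rho(c)h(v')^{-1}\,,\qquad
c\text{ a path from $v$ to $v'$}\,.
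$$
We say that $\rho$ is \emph{symmetric} if $\rho(\iota c)=\theta\rho(c)$ for
all paths $c$. It is \emph{admissible} if in addition its holonomy around
every corner other than $0$ and $p$ is trivial.

Let $Y:=\operatorname{Hom}(\R^2,\ft)$. A \emph{cochain}
$\omega=(\omega_1,\omega_2)$ is a $\fg$-valued function on the midpoints of
the edges, where $\omega_j$ corresponds to the direction $e_j$. For $y\in Y$
let $\rho_{y,\omega}$ be the representation which takes the value
$$
e^{y(e_j)/2}\,\exp(\omega_j(x))\,e^{y(e_j)/2}
$$
on the edge with direction $e_j$ and midpoint $x$. If a path $c$ made of
edges lifts to a path from $x_0$ to $x_1$ in $\R^2$, then
\begin{equation}\label{eq:path}
\rho_{y,\omega}(c)=\exp\Bigl(\sum_x\pm\Ad(e^{y(x-x_0)})\,\omega(x)
+O(|\omega|^2)\Bigr)\,e^{y(x_1-x_0)}\,.
\end{equation}
Here $x$ runs over the midpoints of the edges of the lift, and the signs
record their orientations.

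On $\fg$-valued functions on $\frac12\Z^2/\Lambda$ we define the operators
\begin{align*}
D_jF(x)&:=\Ad(e^{y(e_j)/2})F(x+\tfrac12e_j)
-\Ad(e^{-y(e_j)/2})F(x-\tfrac12e_j)\,,\\
SF(x)&:=\theta F(\iota x)\,.
\end{align*}
The operators $D_j$ are skew-adjoint and $SD_j=-D_jS$. A function is
\emph{even} if $SF=F$ and \emph{odd} if $SF=-F$. For small $\omega$, the
representation $\rho_{y,\omega}$ is symmetric if and only if $\omega$ is
odd. If $\phi:V\to\fg$ is even, then $e^\phi$ preserves the set of symmetric
representations. We set
$$
D_y\phi:=(D_1\phi,D_2\phi)\,,\quad
\dv_y\omega:=D_1\omega_1+D_2\omega_2\,,\quad
d_y\omega:=D_1\omega_2-D_2\omega_1\,.
$$
Thus $\dv_y\omega$ is a function on $V$ and $d_y\omega$ is a function on
$W$. We identify $Y$ with the space of $\ft$-valued cochains with constant
components. The space of odd cochains is then $Y\oplus\Omega$, where
$\Omega$ consists of the odd cochains for which the $\ft$-components of
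$\omega_1$ and $\omega_2$ have zero mean.

An element $y\in Y$ is \emph{non-resonant} if
$\gamma\circ y\notin\Lambda^*$ for all roots $\gamma$. Let $Y(\delta)$ be
the set of $y$ such that every $\gamma\circ y$ is at distance at least
$\delta$ from $\Lambda^*$.

\begin{lemma}\label{lem:hodge}
If $y$ is non-resonant, then $D_y$ is injective on even functions, and
$(\dv_y,d_y)$ is an isomorphism from $\Omega$ onto the space of pairs of
even functions on $V$ and on $W$.
\end{lemma}

\begin{proof}
Let $k$ run over representatives of $\Lambda^*/2\pi\Z^2$. The characters
$e^{ik\cdot x}$ form a basis for the functions on each of the four cosets of
$W$ in $\frac12\Z^2/\Lambda$. On the $\fm_\gamma$-valued multiples of
$e^{ik\cdot x}$, the operator $D_j$ is multiplication by $i\sigma_j$, where
\begin{equation}\label{eq:symbol}
\sigma_j=2\sin(\kappa_j/2)\,,\qquad\kappa=\gamma\circ y+k\,.
\end{equation}
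The same holds on the complexification of $\ft$, with $\kappa=k$. If
$\sigma\neq0$, the symbol of $D_y$ is injective and that of $(\dv_y,d_y)$ is
invertible. By non-resonance, $\sigma$ vanishes only on the $\ft$-valued
constants. Hence $(\dv_y,d_y)$ is bijective between the subspaces on which
the $\ft$-components have zero mean. It reverses parity, and the
$\ft$-component of an even function has zero mean because $\theta=-1$ on
$\ft$. Both statements follow.
\end{proof}

\subsection{Normal forms}

For $w\in W$ let $\ell_w^\pm$ be the positively oriented loop of four edges
around $w$ which starts at $w\pm o$. For small $\omega$ we set
$$
K_w^\pm:=\Ad(e^{\pm y(o)})\log\rho_{y,\omega}(\ell_w^\pm)\,.
$$
The \emph{curvature} $K(y,\omega):W\to\fg$ takes the value $K_0^-$ at $0$,
the value $K_p^+$ at $p$, and the value $\frac12(K_w^-+K_w^+)$ at any other
corner $w$. Since $\iota\ell_w^\pm=\ell_{\iota w}^\mp$, the curvature of an
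odd cochain is even. The vectors $K_w^+$ and $K_w^-$ are conjugate by an
element close to the identity. Hence the curvature vanishes at $w$ if and
only if the holonomy around $w$ is trivial. By \eqref{eq:path},
\begin{equation}\label{eq:curv}
K(y,\omega)=d_y\omega+O(|\omega|^2)\,.
\end{equation}

All these objects are periodic in $y$ with respect to the lattice
$\operatorname{Hom}(\Z^2,2\ker\exp|_\ft)$, and $Y(\delta)$ is compact modulo
this lattice. The neighbourhoods and the bounds on derivatives in the next
two lemmas are therefore uniform on each set $Y(\delta)$.

\begin{lemma}\label{lem:normal}
Let $y$ be non-resonant.
\begin{enumerate}
\item For small $X\in\fg$ there is a unique small
$\omega=\omega(y,X)\in\Omega$ such that
$$
\dv_y\omega=0\,,\qquad
K(y,\omega)=X\mathbf 1_{\{0\}}+\theta X\,\mathbf 1_{\{p\}}\,.
$$
It depends smoothly on $(y,X)$, and the representation
$\rho[y,X]:=\rho_{y,\omega(y,X)}$ is admissible.
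\item There are smooth functions $y'$, $X'$, $\phi$ of $y$ and of the small
odd cochain $\omega$, equal to $y$, $0$, $0$ at $\omega=0$, such that
$$
\rho_{y,\omega}=e^\phi\cdot\rho[y',X']
$$
whenever $\rho_{y,\omega}$ is admissible. In that case
\begin{equation}\label{eq:gauge}
\omega=(y'-y)+\omega(y,X')-D_y\phi+O(|\omega|^2)\,.
\end{equation}
\item If $X\in\ft$ in $(1)$, then $\omega(y,X)$ is $\ft$-valued. If $\omega$
is $\ft$-valued in $(2)$, then so are $X'$ and $\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part $(1)$ follows from \eqref{eq:curv}, Lemma~\ref{lem:hodge} and the
implicit function theorem. For $(2)$ we solve the system
$$
e^\phi\cdot\rho_{y',\omega'}=\rho_{y,\omega}\,,\qquad\dv_{y'}\omega'=0\,,
$$
with $\phi$ even, $y'\in Y$ and $\omega'\in\Omega$. Its linearization at
$(0,y,0)$ is the map
$$
(\phi,\dot y,\omega')\mapsto(\dot y+\omega'-D_y\phi,\ \dv_y\omega')
$$
between spaces of equal dimension. On its kernel we have $\dv_yD_y\phi=0$,
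hence $D_y\phi=0$ and $\phi=0$, and then $\dot y=\omega'=0$. Thus the
implicit function theorem applies. Let $X'$ be the value of $K(y',\omega')$
at $0$. If $\rho_{y,\omega}$ is admissible, then $K(y',\omega')$ is even and
supported on $\{0,p\}$, so that $\omega'=\omega(y',X')$. The linearization
gives \eqref{eq:gauge}.

For $\ft$-valued data both systems reduce to their linearizations, which
have $\ft$-valued solutions. Part $(3)$ follows by uniqueness.
\end{proof}

\subsection{The renormalization maps}

Let $\Gamma$ be the group of matrices in $SL(2,\Z)$ congruent to the
identity modulo $2m$. Each $g\in\Gamma$ acts on $M$, fixes every point of
$V\cup W$ and commutes with $\iota$. Hence $(g^*\rho)(c):=\rho(gc)$ is
admissible whenever $\rho$ is. We also have
$$
g^*(h\cdot\rho)=h\cdot g^*\rho\,,\qquad g^*\rho_{y,0}=\rho_{yg,0}\,,
$$
and $yg:=y\circ g$ is non-resonant if $y$ is. By Lemma~\ref{lem:normal}, for
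$y$ non-resonant and $X$ small,
\begin{equation}\label{eq:renorm}
g^*\rho[y,X]=e^\phi\cdot\rho[y',X']\,,
\end{equation}
where $y'$, $X'$, $\phi$ are smooth in $(y,X)$ and are equal to $yg$, $0$,
$0$ at $X=0$.

The lift of $g\ell_0^-$ which starts at $-go$ is a simple loop whose
interior meets $\Z^2$ only at the origin. It is therefore homotopic to
$c\,\ell_0^-c^{-1}$, for an edge path $c$ from $-go$ to $-o$ which depends
only on $g$. Evaluating \eqref{eq:renorm} on $\ell_0^-$ we find
\begin{equation}\label{eq:chi}
X'=\Ad(\chi)X\,,\qquad
\chi:=e^{-y'(o)}\,e^{-\phi(-o)}\,\rho[y,X](c)\,e^{y(o)}\,.
\end{equation}
We have $\chi=1$ for $X=0$, and $\chi\in T$ for $X\in\ft$.

By \eqref{eq:chi} we can restrict $X$ to the adjoint orbit of $\nu H$, where
$\nu$ is a small parameter. Near $H$, the orbit of $H$ is a graph over its
tangent space $\fm$. We write it as $Z(\xi)=H+\xi+O(|\xi|^2)$, with
$\xi\in\fm$. Setting $X=\nu Z(\xi)$ and $X'=\nu Z(\xi')$, we obtain the
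\emph{renormalization map} $F_g(y,\xi):=(y',\xi')$.

\begin{lemma}\label{lem:map}
For $y$ non-resonant and $\nu$, $\xi$ small,
$$
F_g(y,\xi)=\bigl(yg+\nu\,\mathsf a(\nu,y,\xi),\
\xi+\nu\,\mathsf b(\nu,y,\xi)\bigr)\,,
$$
where $\mathsf a$, $\mathsf b$ are smooth, also at $\nu=0$, and
$\mathsf b(\nu,y,0)=0$. The operator
$L(y,g):=\partial_\xi\mathsf b(0,y,0)$ is given by
\begin{equation}\label{eq:L}
L(y,g)\xi=[\dot\chi H,\xi]+[\dot\chi\xi,H]\,,
\end{equation}
where $\dot\chi:\fg\to\fg$ is the differential of $X\mapsto\chi$ at $X=0$.
\end{lemma}

\begin{proof}
The functions $y'$ and $Z(\xi')=\Ad(\chi)Z(\xi)$ are smooth in
$(\nu,y,\xi)$, and are equal to $yg$ and $Z(\xi)$ at $\nu=0$. If $\xi=0$,
then $\chi\in T$ and $\xi'=0$. Finally, $\mathsf b(0,y,\xi)$ is the
$\fm$-component of $[\dot\chi Z(\xi),Z(\xi)]$, and $\dot\chi H\in\ft$.
Differentiation at $\xi=0$ gives \eqref{eq:L}.
\end{proof}

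\section{The transverse cocycle}

\subsection{Asymptotics near a resonance}

For a non-zero covector $\kappa$ let
$\eta(\kappa):=(-\kappa_2,\kappa_1)/|\kappa|^2$, so that
$\det(\kappa,\eta(\kappa))=1$. For $g\in SL(2,\R)$ there is a unique real
number $\mu(\kappa,g)$ such that
\begin{equation}\label{eq:mu}
\eta(\kappa)g=\eta(\kappa g)+\mu(\kappa,g)\,\kappa g\,.
\end{equation}
It follows from the definition that
\begin{equation}\label{eq:cocycle}
\mu(\kappa,g)=\frac{\langle\eta(\kappa)g,\kappa g\rangle}{|\kappa g|^2}\,,
\qquad\mu(\kappa,gg')=\mu(\kappa,g)+\mu(\kappa g,g')\,.
\end{equation}
For $k=(k_1,k_2)\in\Lambda^*$ we define a real linear map of $\C$ by
$$
E_k\xi:=i\,(\xi-e^{-ipk_1}\bar\xi)\,.
$$
It depends only on the class of $k$ modulo $2\pi\Z^2$. Every such class is
preserved by $\Gamma$.

\begin{proposition}\label{prop:asymp}
For every $g\in\Gamma$ there are $C,c>0$ such that the following holds for
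all non-resonant $y$. The operator $L(y,g)$ preserves each $\fm_\gamma$, and
its restriction $L_\gamma(y,g)$ satisfies
\begin{equation}\label{eq:crude}
\|L_\gamma(y,g)\|\leq C\operatorname{dist}(\gamma\circ y,\Lambda^*)^{-2}\,.
\end{equation}
If $k\in\Lambda^*$ and $\kappa=\gamma\circ y+k$ has norm at most $c$, then
\begin{equation}\label{eq:fine}
\Bigl\|L_\gamma(y,g)-\frac{\gamma(H)}{m}\,\mu(\kappa,g)\,E_k\Bigr\|
\leq\frac{C}{|\kappa|}\,.
\end{equation}
\end{proposition}

\begin{proof}
Write $g^*\rho[y,X]=\rho_{yg,\tilde\omega}$. In this proof $\omega$,
$\tilde\omega$ and $\phi$ denote the parts linear in $X$ of $\omega(y,X)$,
of $\tilde\omega$ and of the function $\phi$ in \eqref{eq:renorm}. They are
determined by \eqref{eq:path}, \eqref{eq:curv} and \eqref{eq:gauge}, and
these linear equations respect the splitting
$\ft\oplus\bigoplus\fm_\gamma$. Hence $\dot\chi$ preserves the splitting.
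Its restriction to $\ft$ does not depend on $y$, so the first term in
\eqref{eq:L} is $O(|\xi|)$.

Let $X=\xi\in\fm_\gamma$ with $|\xi|=1$. By \eqref{eq:chi} and
\eqref{eq:path},
\begin{equation}\label{eq:chidot}
\dot\chi\xi=-e^{-i\gamma(y(go))}\phi(-o)+O(|\omega|)\,.
\end{equation}
We compute $\omega$ and $\phi$ mode by mode. The coefficient of
$e^{ik\cdot x}$ in $\xi\mathbf 1_{\{0\}}-\bar\xi\mathbf 1_{\{p\}}$ is
$$
z=\frac1m\,(\xi-e^{-ipk_1}\bar\xi)\,.
$$
With the notation \eqref{eq:symbol}, the corresponding coefficient
$\hat\omega\in\C^2$ of $\omega$ satisfies
$\sigma_1\hat\omega_1+\sigma_2\hat\omega_2=0$ and
$i(\sigma_1\hat\omega_2-\sigma_2\hat\omega_1)=z$. Therefore
$$
\hat\omega=-iz\,\eta(\sigma)\,.
$$
Consider the edge with direction $e_j$ and midpoint $x$, and replace its
image under $g$ by the homotopic reduced edge path. By \eqref{eq:path}, the
contribution of our mode to $\tilde\omega_j(x)$ is
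$\hat\omega'_j\,e^{ik\cdot gx}$, where
$$
\hat\omega'_j=\sum_{x'}\pm\,\hat\omega_{j(x')}\,e^{i\kappa\cdot(x'-gx)}\,.
$$
The sum is over the midpoints $x'$ of that path, and $e_{j(x')}$ is the
direction of the edge through $x'$. By invariance under integer translations
the sum does not depend on $x$. The signed edges add up to $ge_j$, so that
\begin{equation}\label{eq:pull}
|\hat\omega'|\leq C|\hat\omega|\,,\qquad
\hat\omega'=\hat\omega g+O(|\kappa||\hat\omega|)\,.
\end{equation}
Let $\sigma'$ be the symbol \eqref{eq:symbol} associated with $\kappa g$. By
\eqref{eq:gauge} we have $\dv_{yg}\tilde\omega=-\dv_{yg}D_{yg}\phi$. Hence
the coefficient of $e^{ik\cdot gx}$ in $\phi$ is
$$
\hat\phi=i\,(\sigma'_1\hat\omega'_1+\sigma'_2\hat\omega'_2)/|\sigma'|^2\,.
$$
Both $|\sigma|$ and $|\sigma'|$ are comparable to the distance from $\kappa$
to $2\pi\Z^2$. This proves \eqref{eq:crude}.

Suppose now that $\kappa=\gamma\circ y+k$ is small, and take $k$ as the
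representative of its class. The other $m-1$ modes contribute $O(1)$. For
the mode $k$ we have $\sigma=\kappa+O(|\kappa|^3)$ and
$\sigma'=\kappa g+O(|\kappa|^3)$. Thus $\hat\omega=O(|\kappa|^{-1})$, and
\eqref{eq:pull} gives $\hat\omega'=-iz\,\eta(\kappa)g+O(1)$. By
\eqref{eq:cocycle},
$$
\hat\phi=\mu(\kappa,g)\,z+O(|\kappa|^{-1})\,.
$$
Since $\mu(\kappa,g)=O(|\kappa|^{-2})$, formula \eqref{eq:chidot} becomes
$$
\dot\chi\xi=-e^{-i\kappa\cdot go}\hat\phi+O(|\kappa|^{-1})
=-\mu(\kappa,g)\,z+O(|\kappa|^{-1})\,.
$$
As $[\dot\chi\xi,H]=-i\gamma(H)\dot\chi\xi$, the estimate \eqref{eq:fine}
follows from \eqref{eq:L}.
\end{proof}

The maps $E_k$ generate shears. Two of them are enough to change the length
of any vector, if length is measured in a suitable norm.

\begin{lemma}\label{lem:norm}
There are a real inner product $\langle\cdot,\cdot\rangle_*$ on $\C$ and
$c>0$ such that for every $\xi\in\C$ there is $k\in\Lambda^*$ with
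$|\langle\xi,E_k\xi\rangle_*|\geq c|\xi|_*^2$.
\end{lemma}

\begin{proof}
If $e^{-ipk_1}=w^2$, then $E_k\xi=-2\operatorname{Im}(\bar w\xi)\,w$. The
choices $k_1=0$ and $k_1=2\pi/m$ give $w=1$ and $w=e^{-i\pi\beta}$, which
span distinct real lines. Choose an inner product for which these two lines
are not orthogonal. The quadratic form $\langle\xi,E_k\xi\rangle_*$ vanishes
exactly on $\R w$ and on its orthogonal line. The four lines so obtained are
distinct, so the two forms have no common zero other than the origin. The
lemma follows by compactness.
\end{proof}

We use the same notation for the orthogonal sum of these inner products on
$\fm=\bigoplus\fm_\gamma$.

\subsection{Directions of bounded type}

The linear flow on $M$ with velocity $(m\alpha,1)$ induces on a horizontal
circle, after rescaling by $m$, the rotation by $\alpha$. Let $P$ be the
matrix with columns $(m\alpha,1)$ and $(1,0)$.

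\begin{lemma}\label{lem:frames}
There are matrices $Q_n\in\Gamma$, $n\geq0$, with $Q_0=I$, such that
$$
Q_n=P\operatorname{diag}(e^n,e^{-n})R_n\,,
$$
where the matrices $R_n$ are bounded and have determinant $-1$.
\end{lemma}

\begin{proof}
The unimodular lattice $\operatorname{diag}(e^{-n},e^n)P^{-1}\Z^2$ consists
of the vectors $(e^{-n}l,\,e^n(j-lm\alpha))$ with $j,l\in\Z$. Since $\alpha$
is of bounded type, its non-zero vectors are bounded away from zero,
uniformly in $n\geq0$. It has therefore a uniformly bounded basis of either
orientation. This gives the statement with $Q_n\in SL(2,\Z)$. We conclude by
multiplying on the right by one of finitely many coset representatives of
$\Gamma$.
\end{proof}

The matrices
$$
g_{n+1}:=Q_n^{-1}Q_{n+1}=R_n^{-1}\operatorname{diag}(e,e^{-1})R_{n+1}
$$
form a finite subset of $\Gamma$. At time $n$ we use on $Y$ the coordinates
$(u,s)\in\ft\times\ft$ defined by $y=(u,s)R_n$. In these coordinates the map
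$y\mapsto yg_{n+1}$ reads $(u,s)\mapsto(eu,e^{-1}s)$.

The lattices $\Lambda_n:=\Lambda^*R_n^{-1}$ satisfy
$\Lambda_{n+1}=\Lambda_n\operatorname{diag}(e,e^{-1})$. We measure distances
to them in the maximum norm. There are $c_0>0$ and $C_0\geq1$ such that, for
all $n\geq0$, the non-zero vectors of $\Lambda_n$ have norm at least $4c_0$,
and every coset of $2\pi\Z^2R_n^{-1}$ meets every closed ball of radius
$C_0$. Let
$$
\Delta_n(u,s):=\min_\gamma\,
\operatorname{dist}\bigl((\gamma(u),\gamma(s)),\Lambda_n\bigr)\,.
$$
A positive lower bound for $\Delta_n(u,s)$ places $y$ in a set $Y(\delta)$,
with $\delta$ independent of $n$. Finally, we set
$$
L_n^N(u,s):=\sum_{j=0}^{N-1}
L\bigl((e^ju,e^{-j}s)R_{n+j},\,g_{n+j+1}\bigr)\,.
$$

\subsection{Contraction of a given vector}

The following is the main step of the proof.

\begin{proposition}\label{prop:control}
For every sufficiently small $r>0$ there exist an integer $N\geq3$ and
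$\delta>0$ such that the following holds. For any $n\geq0$, any
$(u,s)\in\ft\times\ft$ and any non-zero $\xi\in\fm$, there is $u_*\in\ft$
with $|u_*-u|\leq r/4$ such that
\begin{equation}\label{eq:safe}
\Delta_{n+N}(e^Nu_*,e^{-N}s)\geq2r
\end{equation}
and, whenever $|u'-u_*|\leq re^{-N}$,
\begin{gather}
\Delta_{n+j}(e^ju',e^{-j}s)\geq\delta\qquad\text{for }0\leq j\leq N\,,
\label{eq:nonres}\\
\langle\xi,L_n^N(u',s)\xi\rangle_*\leq-|\xi|_*^2\,.\label{eq:contr}
\end{gather}
\end{proposition}

\begin{proof}
Let $r\leq c_0/2$. We will take $N$ large after $r$ has been fixed. Unless
stated otherwise, constants may depend on $r$, but not on $N$, $n$, $u$, $s$
or $\xi$. By Lemma~\ref{lem:norm}, applied to the largest component of
$\xi$, there are a root $\gamma$ and $k\in\Lambda^*$ such that
\begin{equation}\label{eq:choice}
|\langle\xi_\gamma,E_k\xi_\gamma\rangle_*|\geq c|\xi|_*^2\,.
\end{equation}

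\smallskip\noindent\emph{Step 1: choice of the resonance.}
Fix $t_\gamma\in\ft$ with $\gamma(t_\gamma)=1$, and an integer $j_0\geq0$
with $C_0e^{-j_0}|t_\gamma|\leq r/16$. The coset
$(-k+2\pi\Z^2)R_{n+j_0}^{-1}$ has a point within distance $C_0$ of
$(e^{j_0}\gamma(u),\,e^{-j_0}\gamma(s)-2C_0)$. Going back to time $n$ we
obtain $\lambda=(\lambda_1,\lambda_2)\in(-k+2\pi\Z^2)R_n^{-1}$ such that
$$
|\lambda_1-\gamma(u)|\leq C_0e^{-j_0}\,,\qquad
1\leq b:=\gamma(s)-\lambda_2\leq3C_0e^{j_0}\,.
$$
For $N$ large and for either sign there is thus $u_1\in u+\R t_\gamma$ with
\begin{equation}\label{eq:sign}
|u_1-u|\leq r/8\,,\qquad\gamma(u_1)=\lambda_1\pm c_0e^{-N}\,.
\end{equation}
We take the sign opposite to that of
$\gamma(H)\langle\xi_\gamma,E_k\xi_\gamma\rangle_*$.

\smallskip\noindent\emph{Step 2: the other roots.}
If $G$ has rank one, let $u_*=u_1$. Otherwise fix a unit vector
$t'_\gamma\in\ker\gamma$ on which no other positive root vanishes. We look
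for $u_*=u_1+\tau t'_\gamma$, with $0\leq\tau\leq r/8$, such that
\begin{equation}\label{eq:others}
\operatorname{dist}\bigl((e^j\gamma'(u_*),e^{-j}\gamma'(s)),
\Lambda_{n+j}\bigr)\geq r_j:=N^{-2}+2re^{j-N}
\end{equation}
for all positive roots $\gamma'\neq\gamma$ and all $0\leq j\leq N$.

For $N$ large we have $r_j<2c_0$. The points of $\Lambda_{n+j}$ within
distance $r_j$ of a horizontal line then have $4c_0$-separated first
coordinates. Hence, for given $\gamma'$ and $j$, the set of $\tau$ for which
\eqref{eq:others} fails has measure at most $C_1r_j(r+e^{-j})$, with $C_1$
independent of $r$ and $N$. The total excluded measure is at most
$C_2r^2+o(1)$ as $N\to\infty$, with $C_2$ independent of $r$. This is less
than $r/8$ if $r$ is small and $N$ is large. Thus $u_*$ exists, and
$|u_*-u|\leq r/4$.

If $|u'-u_*|\leq re^{-N}$, the distances in \eqref{eq:others}, with $u'$ in
place of $u_*$, are at least $N^{-2}$. By \eqref{eq:crude}, the restriction
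of $L_n^N(u',s)$ to $\fm_{\gamma'}$ has norm $O(N^5)$.

\smallskip\noindent\emph{Step 3: the root $\gamma$.}
Let $|u'-u_*|\leq re^{-N}$ and $a:=\gamma(u')-\lambda_1$. Then $a$ has the
sign chosen in \eqref{eq:sign}, and $c_0/2\leq e^N|a|\leq3c_0/2$. At time
$n+j$ the point $(e^j\gamma(u'),e^{-j}\gamma(s))$ differs from the image of
$\lambda$ by the vector $(e^ja,e^{-j}b)$, whose norm is at least
$|ab|^{1/2}$.

There is $j_1$, independent of $N$, such that this norm is at most $2c_0$
for $j_1\leq j\leq N$. At these times all other lattice points are at
distance at least $2c_0$. It follows that at the times $j<j_1$ they are at
distance at least $2c_0e^{-j_1}$. Together with Step 2, this proves
\eqref{eq:nonres} for some $\delta=\delta(r,N)>0$. For $u'=u_*$, $j=N$ and
$N$ large, the distance to the lattice is $c_0\geq2r$. Together with
\eqref{eq:others}, this proves \eqref{eq:safe}.

Let $\kappa^j:=(e^ja,e^{-j}b)R_{n+j}$, so that
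$\kappa^{j+1}=\kappa^jg_{n+j+1}$. We apply \eqref{eq:fine} when $\kappa^j$
is small. At the remaining times both $L_\gamma$ and $\mu$ are bounded, by
\eqref{eq:crude} and \eqref{eq:cocycle}. Summing two geometric series we get
$\sum_j|\kappa^j|^{-1}=O(e^{N/2})$. Hence the cocycle identity
\eqref{eq:cocycle} gives
\begin{equation}\label{eq:sum}
L_n^N(u',s)|_{\fm_\gamma}=\frac{\gamma(H)}{m}\,\bar\mu\,E_k+O(e^{N/2})\,,
\qquad\bar\mu:=\mu(\kappa^0,Q_n^{-1}Q_{n+N})\,.
\end{equation}

It remains to compute $\bar\mu$. The norms of $\kappa^0$ and $\kappa^N$ are
bounded above and below. Write $\eta(\kappa^0)=(\eta_1,\eta_2)R_n$. Since
$\det R_n=-1$, we have $b\eta_1-a\eta_2=1$, hence $\eta_1=1/b+O(|a|)$.
Multiplying \eqref{eq:mu} by $R_{n+N}^{-1}$ and taking first coordinates, we
obtain $e^N\eta_1=O(1)+\bar\mu\,e^Na$. Therefore
$$
\bar\mu=\frac1{ab}+O(1)\,.
$$
By \eqref{eq:choice}, \eqref{eq:sum}, Step 2 and the choice of the sign of
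$a$,
$$
\langle\xi,L_n^N(u',s)\xi\rangle_*
\leq\bigl(-c'e^N+O(e^{N/2}+N^5)\bigr)|\xi|_*^2
$$
for some $c'>0$. This gives \eqref{eq:contr} for $N$ large.
\end{proof}

\section{Invariant sections}

\subsection{The initial family}

Choose $u_0\in\ft$ such that $\Delta_0(u_0,0)>0$ and the numbers $1$ and
$e^{\pm i\gamma(u_0)}$, for all positive roots $\gamma$, are distinct. Fix
$r\in(0,1)$ so small that Proposition~\ref{prop:control} applies, that
$\Delta_0(u_0,0)\geq2r$, and that these numbers remain distinct on the ball
$|t-u_0|\leq r$. Let $N$ and $\delta$ be given by that proposition.

Let $J\in\fm$ be the vector with all coordinates equal to $i$. It is fixed
by $\theta$. For small $\epsilon>0$ the vector
$Z_\epsilon:=\Ad(e^{\epsilon J})H$ satisfies
$\theta Z_\epsilon=-Z_\epsilon$. We have $Z_\epsilon=Z(\xi^\epsilon)$, where
\begin{equation}\label{eq:xieps}
\xi^\epsilon_\gamma=\epsilon\gamma(H)+O(\epsilon^2)\neq0
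\qquad\text{for every }\gamma\,.
\end{equation}
For $t\in\ft$ with $|t-u_0|\leq r$ we define
\begin{equation}\label{eq:AB}
A:=e^t\,,\qquad B:=e^{t/2}\exp(\nu Z_\epsilon)\,e^{t/2}\,.
\end{equation}

\begin{lemma}\label{lem:dense}
For all sufficiently small $\nu,\epsilon>0$, the elements $A$ and $B$
generate a dense subgroup of $G$.
\end{lemma}

\begin{proof}
By \cite[Theorem 2.1]{BG03}, a connected semisimple Lie group has a
neighbourhood of the identity in which finitely many elements generate a
dense subgroup whenever their logarithms generate the Lie algebra. For small
$\nu$ this neighbourhood contains all the elements
$$
A^jBA^{-j-1}=\exp\bigl(\nu\Ad(A^je^{t/2})Z_\epsilon\bigr)\,,\qquad j\in\Z\,.
$$
The eigenvalues $1$ and $e^{\pm i\gamma(t)}$ of $\Ad(A)$ are distinct.
Hence, by \eqref{eq:xieps}, the span of the logarithms contains every
$\fm_\gamma$. These subspaces generate $\fg$.
\end{proof}

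Let $\rho^t$ be the representation which is trivial on the horizontal edges
and takes the value $f_{A,B}(j/m)$ on the vertical edge crossing
$(j,j+1)\times\{0\}$. Then $\rho^t=\rho_{y,\omega}$, where $y(e_1)=0$,
$y(e_2)=t$, $\omega_1=0$, and $\omega_2$ is equal to $\nu Z_\epsilon$ on
$(0,p)\times\{0\}$ and to zero elsewhere. This cochain is odd, and $\rho^t$
is admissible. Its curvature at $0$ is $\nu Z_\epsilon$, and the coordinates
of $y$ at time zero are $(t,0)$.

By Lemma~\ref{lem:normal}, and by the argument used for \eqref{eq:chi} and
Lemma~\ref{lem:map},
\begin{equation}\label{eq:start}
\rho^t=e^{\phi_0}\cdot\rho[y_0,\nu Z(\xi_0)]\,,
\end{equation}
where $\phi_0$, $y_0$, $\xi_0$ are smooth in $(\nu,t,\epsilon)$. At $\nu=0$
we have $y_0=y$ and $\xi_0=\xi^\epsilon$. At $\epsilon=0$ the function
$\phi_0$ is $\ft$-valued and $\xi_0=0$. Consequently
\begin{equation}\label{eq:initial}
y_0=(t,0)R_0+O(\nu)\,,\qquad\xi_0=\xi^\epsilon+O(\nu\epsilon)\,,
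\end{equation}
in the $C^1$ norm with respect to $t$. As long as the maps are defined, we
set
$$
(y_{n+1},\xi_{n+1}):=F_{g_{n+1}}(y_n,\xi_n)\,.
$$

\subsection{Choice of the parameter}

\begin{proposition}\label{prop:decay}
There are $C,\delta'>0$ such that the following holds. For every
sufficiently small $\nu>0$, and every $\epsilon>0$ sufficiently small in
terms of $\nu$, there is $t$ with $|t-u_0|\leq r$ for which $(y_n,\xi_n)$ is
defined for all $n\geq0$ and
$$
y_n\in Y(\delta')\,,\qquad|\xi_n|\leq C\epsilon\,(1-\nu)^{n/(2N)}\,.
$$
\end{proposition}

\begin{proof}
In this proof $\fm$ carries the norm $|\cdot|_*$. Constants may depend on
$r$, $N$ and $\delta$, but not on $\nu$, $\epsilon$ or the time.

A \emph{good graph at time $n$} is a set
$\{(u,s(u),\xi(u)):u\in\mathcal B\}$, where $\mathcal B\subset\ft$ is a
closed ball of radius $r/2$ with centre $\bar u$, such that
$$
\Delta_n(\bar u,s(\bar u))\geq r\,,\qquad
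0<|\xi(u)|_*\leq\sqrt\nu\quad\text{on }\mathcal B\,,
$$
$$
\operatorname{Lip}(s)\leq\sqrt\nu\,,\qquad
\operatorname{Lip}(\xi)\leq\sqrt\nu\,|\xi(\bar u)|_*\,.
$$
By \eqref{eq:initial}, the points $(y_0,\xi_0)$ obtained as $t$ varies
contain a good graph at time $0$ with centre $u_0$.

We claim that every good graph at time $n$ has a compact subset which
$F:=F_{g_{n+N}}\circ\dots\circ F_{g_{n+1}}$ maps onto a good graph at time
$n+N$, and on which $F$ multiplies $|\xi|_*^2$ by at most $1-\nu$.

Let $\bar s:=s(\bar u)$ and $\xi^\circ:=\xi(\bar u)$. We apply
Proposition~\ref{prop:control} to $(\bar u,\bar s)$ and $\xi^\circ$. Let
$\mathcal B'\subset\mathcal B$ be the closed ball with centre $u_*$ and
radius $re^{-N}$. By \eqref{eq:nonres} and Lemma~\ref{lem:map}, for small
$\nu$ the map $F$ is defined for $u\in\mathcal B'$,
$|s-\bar s|\leq\delta/2$ and $\xi$ in a fixed ball, and it has the form
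$$
F(u,s,\xi)=(e^Nu+\nu\mathsf a_1,\ e^{-N}s+\nu\mathsf a_2,\
\xi+\nu\mathsf b)\,.
$$
The functions $\mathsf a_1$, $\mathsf a_2$, $\mathsf b$ of $(\nu,u,s,\xi)$
have uniformly bounded $C^2$ norms, since the matrices $g_n$ form a finite
set. The function $\mathsf b$ vanishes at $\xi=0$, and
$\partial_\xi\mathsf b=L_n^N(u,s)$ at $\nu=0$, $\xi=0$. In particular
$\mathsf b$ and its derivatives in $(u,s)$ are $O(|\xi|_*)$.

On the graph we have $|s-\bar s|\leq\sqrt\nu$ and
$|\xi-\xi^\circ|_*\leq\sqrt\nu\,|\xi^\circ|_*$. By \eqref{eq:contr}, over
$\mathcal B'$ we obtain
$\langle\xi,\mathsf b\rangle_*\leq-(1-C\sqrt\nu)|\xi|_*^2$. Hence, for small
$\nu$,
$$
|\xi+\nu\mathsf b|_*^2\leq(1-\nu)|\xi|_*^2\,,\qquad
|\xi+\nu\mathsf b|_*\geq\tfrac12|\xi^\circ|_*\,.
$$

Along the graph, the first component of $F$ differs from $u\mapsto e^Nu$ by
a map whose supremum and Lipschitz constant are $O(\nu)$. By the contraction
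principle it has an inverse, with values in $\mathcal B'$, on the closed
ball of radius $r/2$ about $e^Nu_*$. The inverse has Lipschitz constant at
most $2e^{-N}\leq1/4$. As functions of $u\in\mathcal B'$, the other two
components of $F$ have Lipschitz constants at most $2\sqrt\nu$ and
$2\sqrt\nu\,|\xi^\circ|_*$. After composition with the inverse they
therefore satisfy the Lipschitz conditions for a good graph. At the new
centre the $s$-coordinate is $e^{-N}\bar s+O(\sqrt\nu)$, so that
$\Delta_{n+N}\geq r$ there by \eqref{eq:safe}. The claim is proved.

By induction we obtain a decreasing sequence of non-empty compact sets of
parameters $t$. For $t$ in their intersection the orbit is defined for all
times, and $|\xi_{qN}|_*^2\leq(1-\nu)^q|\xi_0|_*^2$ for all $q\geq0$. At the
intermediate times $|\xi_n|_*$ changes by a bounded factor. By
\eqref{eq:nonres}, all the $y_n$ lie in a fixed set $Y(\delta')$.
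\end{proof}

\subsection{Construction of the section}\label{ss:section}

\begin{proposition}\label{prop:section}
Let $\nu$, $\epsilon$ and $t$ be as in Proposition~\ref{prop:decay}, and let
$f=f_{A,B}$ with $A$, $B$ given by \eqref{eq:AB}. There is a constant
$C_\nu$, independent of $\epsilon$, such that
$$
|\Ad(f^{(n)}(x))H-H|\leq C_\nu\,\epsilon
\qquad\text{for all $x\in\T$ and all $n\geq1$}\,.
$$
\end{proposition}

\begin{proof}
Let $\rho:=\rho^t$, $\rho_n:=\rho[y_n,\nu Z(\xi_n)]$ and
$\epsilon_n:=\epsilon(1-\nu)^{n/(2N)}$. By \eqref{eq:start} and
\eqref{eq:renorm},
$$
Q_n^*\rho=h_n\cdot\rho_n\,,\qquad
h_n:=e^{\phi_0}e^{\phi_1}\cdots e^{\phi_n}\,,
$$
where $\phi_{n+1}$ is the function $\phi$ in \eqref{eq:renorm} for the step
from $n$ to $n+1$. By smoothness and Lemma~\ref{lem:normal}$(3)$, the values
of $\rho_n$ on edges and the values of $e^{\phi_n}$ lie within distance
$C\epsilon_n$ of $T$. Each of them thus moves $H$ by $O(\epsilon_n)$.

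For $z\in M\setminus W$ let $c(z)$ be the straight segment from $z$ to the
centre of the half-open unit square which contains $z$. We extend $\rho$ to
all paths in $M\setminus W$ by declaring $\rho(c(z))=1$. The path
$c_n(z):=Q_nc(Q_n^{-1}z)$ joins $z$ to a point $v_n(z)\in V$. We define
$$
\Psi_n(z):=\Ad\bigl(\rho(c_n(z))\,h_n(v_n(z))\bigr)H\,.
$$

We use the following remark twice. Consider a path in $M\setminus W$ between
centres which consists of at most three straight segments of bounded length.
It crosses a bounded number of sides of squares, so it is homotopic to an
edge path of bounded length. Its image under $\rho_n$ therefore moves $H$ by
$O(\epsilon_n)$.

First, the path $d=Q_n^{-1}\bigl(c_n(z)^{-1}c_{n+1}(z)\bigr)$ is of this
kind, since the matrices $g_{n+1}$ are bounded. Hence
$$
|\Psi_{n+1}(z)-\Psi_n(z)|
=\bigl|\Ad\bigl(\rho_n(d)\,e^{\phi_{n+1}(v_{n+1}(z))}\bigr)H-H\bigr|
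\leq C\epsilon_n\,.
$$
As $|\Psi_0-H|\leq C\epsilon$, the sequence $\Psi_n$ converges uniformly to
a function $\Psi$ with $|\Psi-H|\leq\frac12C_\nu\epsilon$.

Next, let $I\subset M\setminus W$ be a straight segment from $z$ to
$z'=z+(m\alpha,1)$. By Lemma~\ref{lem:frames}, the segment $Q_n^{-1}I$ has
length $O(e^{-n})$. The remark applies to
$d'=Q_n^{-1}\bigl(c_n(z)^{-1}I\,c_n(z')\bigr)$ and gives
$$
|\Ad(\rho(I))\Psi_n(z')-\Psi_n(z)|=|\Ad(\rho_n(d'))H-H|\leq C\epsilon_n\,.
$$
In the limit we obtain $\Ad(\rho(I))\Psi(z')=\Psi(z)$.

For $x\in\T$ let $z(x):=(mx-m\alpha/2,\,-1/2)\in M$. If $mx\notin\Z$, the
segment $I$ from $z(x)$ avoids $W$, ends at $z(x+\alpha)$ and satisfies
$\rho(I)=f(x)$. Thus, for $x$ outside a countable set,
$$
\Ad(f^{(n)}(x))\,\Psi(z(x+n\alpha))=\Psi(z(x))\qquad\text{for all }n\geq1\,,
$$
which implies the required estimate. The estimate extends to all $x$ because
$f^{(n)}$ is continuous from the right.
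\end{proof}

\subsection{Proofs of the main theorems}\label{ss:proofs}

\begin{proof}[Proof of Theorem A]
Since $G$ is compact and $T$ is the stabilizer of $H$, the neighbourhood $U$
contains $\{g:|\Ad(g)H-H|\leq\epsilon'\}$ for some $\epsilon'>0$. For each
sufficiently small $\nu>0$, choose $\epsilon$ so small that
$C_\nu\epsilon\leq\epsilon'$ and Proposition~\ref{prop:decay} applies, and
let $t$ be given by that proposition. By Lemma~\ref{lem:dense} and
Proposition~\ref{prop:section}, the pair \eqref{eq:AB} has the required
properties. The element $BA^{-1}$ is conjugate to $\exp(\nu H)$, so
different small values of $\nu$ give non-conjugate pairs.
\end{proof}

\begin{proof}[Proof of Theorem B]
In the previous proof take $\epsilon'$ so small that every vector of $\fg$
within distance $2\epsilon'$ of $H$ is regular. Let $f=f_{A,B}$ and consider
the homeomorphism $(x,g)\mapsto(\varsigma x,gf(x))$ of $\mathcal X\times G$.
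The closure of the forward orbit of a point $(x,1)$ contains a minimal set
$\mathcal M$. This set projects onto $\mathcal X$, and
$|\Ad(g)H-H|\leq\epsilon'$ for all $(x,g)\in\mathcal M$.

Left translations by $G$ commute with the homeomorphism, so they permute its
minimal sets. Let $G_0$ be the stabilizer of $\mathcal M$. Since distinct
minimal sets are disjoint, each fibre of $\mathcal M$ is a single coset
$G_0g$. The resulting map $\mathcal X\to G_0\backslash G$ has closed graph,
hence it is continuous. As $\mathcal X$ is compact and totally disconnected,
this map lifts to a continuous map $h:\mathcal X\to G$. The invariance of
$\mathcal M$ means that
$$
h(x)f(x)h(\varsigma x)^{-1}\in G_0\qquad\text{for all }x\in\mathcal X\,.
$$
Every element of $G_0$ moves $H$ by at most $2\epsilon'$. The average of the
orbit $\Ad(G_0)H$ is therefore a regular vector fixed by $G_0$, and $G_0$ is
contained in a maximal torus. After multiplying $h$ on the left by a
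constant, we can assume that this torus is $T$.
\end{proof}

\begin{proof}[Proof of Theorem C]
After a translation of $\T$, one of the intervals is $[0,\beta)$ with
$\beta\in(0,1)$ rational. Since $T\neq G$, there are an open neighbourhood
$O$ of the identity and a neighbourhood $U$ of $T$ such that $OU$ is not
dense in $G$. Let $f=f_{A,B}$ be given by Theorem A. It is constant on each
interval of the partition, and all the products $f^{(n)}(x)$ lie in $U$. The
forward images of the open set $\T\times O$ under \eqref{eq:skew} are
contained in $\T\times OU$, so they all miss a fixed non-empty open set.
Hence the skew product is not ergodic.
\end{proof}

\begin{thebibliography}{PDHC23}

\bibitem[BD96]{BD96} C.~Bonatti and L.~J. D\'iaz, \emph{Persistent
nonhyperbolic transitive diffeomorphisms}, Ann. of Math. \textbf{143}
(1996), 357--396.

\bibitem[BG03]{BG03} E.~Breuillard and T.~Gelander, \emph{On dense free
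subgroups of Lie groups}, J. Algebra \textbf{261} (2003), 448--467.

\bibitem[Ch11]{Ch11} J.~Chaika, \emph{Skew products over rotations with
exotic properties}, arXiv:1105.3632.

\bibitem[El02]{El02} L.~H. Eliasson, \emph{Ergodic skew-systems on
$\T^d\times SO(3,\R)$}, Ergodic Theory Dynam. Systems \textbf{22} (2002),
1429--1449.

\bibitem[F21]{F21} G.~Forni, \emph{Sobolev regularity of solutions of the
cohomological equation}, Ergodic Theory Dynam. Systems \textbf{41} (2021),
685--789.

\bibitem[FG18]{FG18} G.~Forni and W.~M. Goldman, \emph{Mixing flows on
moduli spaces of flat bundles over surfaces}, Geometry and Physics, Vol.~II,
Oxford Univ. Press, 2018.

\bibitem[FGLM26]{FGLM26} G.~Forni, W.~M. Goldman, S.~Lawton and C.~Matheus,
\emph{Infinitesimal random dynamics of certain Veech groups on
$SU(2)$-character varieties}, arXiv:2605.11298.

\bibitem[GH55]{GH55} W.~H. Gottschalk and G.~A. Hedlund, \emph{Topological
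Dynamics}, Amer. Math. Soc. Colloq. Publ. \textbf{36}, 1955.

\bibitem[MMY05]{MMY05} S.~Marmi, P.~Moussa and J.-C. Yoccoz, \emph{The
cohomological equation for Roth-type interval exchange maps}, J. Amer. Math.
Soc. \textbf{18} (2005), 823--872.

\bibitem[PDHC23]{PDHC23} S.~Pilatowsky-Cameo, C.~B. Dag, W.~W. Ho and
S.~Choi, \emph{Complete Hilbert-space ergodicity in quantum dynamics of
generalized Fibonacci drives}, arXiv:2306.11792.

\bibitem[Sc19]{Sc19} D.~Scheglov, \emph{Weak mixing for compact Lie
extensions of interval exchange transformations}, arXiv:1910.03015.

\bibitem[V69]{V69} W.~A. Veech, \emph{Strict ergodicity in zero dimensional
dynamical systems and the Kronecker--Weyl theorem mod $2$}, Trans. Amer.
Math. Soc. \textbf{140} (1969), 1--33.

\bibitem[V71]{V71} W.~A. Veech, \emph{Some questions of uniform
distribution}, Ann. of Math. \textbf{94} (1971), 125--138.

\bibitem[V75]{V75} W.~A. Veech, \emph{Finite group extensions of irrational
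rotations}, Israel J. Math. \textbf{21} (1975), 240--259.

\bibitem[V79]{V79} W.~A. Veech, \emph{Ergodic theory and uniform
distribution}, Ast\'erisque \textbf{61} (1979), 223--234.

\end{thebibliography}

\end{document}
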